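\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dL}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title[Convergence rate of the nonlocal Allen--Cahn equation]{A short proof of the convergence rate of the nonlocal Allen--Cahn equation to volume-preserving mean curvature flow}
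\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kroemer and Laux that the nonlocal Allen--Cahn equation approximates smooth volume-preserving mean curvature flow with an $L^1$-error of order $\eps$.
We apply Gronwall's lemma to the sum of the relative energy and the square of this error.
The argument uses the plain normal velocity and needs no auxiliary elliptic problem. It rests on a three-term identity for the time derivative of the relative energy.
It also shows that the Lagrange multipliers converge at the rate $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sharp-interface limit of Golovaty's equation~\cite{Golovaty}
\begin{equation}\label{eq:AC}
\p_t u_\eps=\Delta u_\eps-\frac1{\eps^2}W'(u_\eps)+\lambda_\eps\sqrt{2W(u_\eps)}\qquad\text{in }\R^d\times(0,T),
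\end{equation}
a variant of the model of Rubinstein and Sternberg~\cite{RS}. The multiplier
\[
\lambda_\eps(t)=-\frac{\int(\Delta u_\eps-\eps^{-2}W'(u_\eps))\sqrt{2W(u_\eps)}\dL x}{\int 2W(u_\eps)\dL x}
\]
keeps the integral of $\psi_\eps\coloneqq\int_0^{u_\eps}\sqrt{2W(z)}\dL z$ fixed. Under this constraint, \eqref{eq:AC} is a gradient flow of the energy $E_\eps(t)\coloneqq\int\frac\eps2|\nabla u_\eps|^2+\frac1\eps W(u_\eps)\dL x$. Thus
\begin{equation}\label{eq:laws}
\int\p_t\psi_\eps\dL x=0,\qquad E_\eps(t)+\int_0^t\!\!\int\eps(\p_tu_\eps)^2\dL x\dL t'=E_\eps(0).
\end{equation}
The limit problem is volume-preserving mean curvature flow of $\Sigma(t)=\p\Omega(t)$,
\begin{equation}\label{eq:flow}
V=-H+\lambda\quad\text{on }\Sigma(t),\qquad\int_{\Sigma(t)}V\dL\Hd=0,
\end{equation}
where $V$ is the outward normal velocity, $H$ is the mean curvature, and $\lambda$ depends only on time.

Convergence to weak solutions of~\eqref{eq:flow} was studied by Takasao~\cite{Takasao} and, for the Rubinstein--Sternberg model, by Laux and Simon~\cite{LS}. Chen, Hilhorst and Logak~\cite{CHL} and Alfaro and Alifrangis~\cite{AA} treated smooth limits of mass-conserving equations by matched asymptotic expansions. Kroemer and Laux~\cite{KL} obtained the optimal rate $O(\eps)$ for~\eqref{eq:AC}, using the relative energy of Fischer, Laux and Simon~\cite{FLS} and gradient-flow calibrations~\cite{FHLS}. Their theorem is the one proved here.

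The constraint enters the relative energy method through the product
\begin{equation}\label{eq:product}
(\eps\lambda_\eps-\lambda)\int(\psi_\eps-\chi_{\Omega(t)})\,\nabla\cdot B\dL x,
\end{equation}
where $B$ extends the velocity of $\Sigma(t)$. Earlier works make the second factor quadratically small by prescribing $\nabla\cdot B$. For this, Kroemer and Laux solve a Poisson equation on $\Sigma(t)$. In their weak-strong uniqueness results for~\eqref{eq:flow}, Laux~\cite{Laux} solves a Neumann problem and Poiatti~\cite{Poiatti} a Stokes problem. The size of the multiplier then enters the Gronwall constant.

We keep the relative energy and the elementary vector fields of~\cite{FLS}, and shorten the argument in three ways.

First, we complete the square as in Bogomol'nyi~\cite{Bog}, with the vector $p=\sqrt\eps\,\nabla u_\eps+\sqrt{2W(u_\eps)/\eps}\;\xi$, where $\xi$ extends the normal of $\Sigma(t)$. Tilt and lack of equipartition are then a single error. The long expansions of the time derivative in~\cite{FLS,KL} are replaced by the three terms in~\eqref{eq:identity}.

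Second, the dissipation in~\eqref{eq:identity} controls the derivative of $\psi_\eps$ along the flow of $B$, so we can differentiate the $L^1$-error itself. In~\cite{FLS,KL} a weighted error is propagated and the $L^1$-error is recovered by interpolation.

Third, both factors of~\eqref{eq:product} are linearly small, so no condition on $\nabla\cdot B$ is needed. The second is bounded by the $L^1$-error, and the first is estimated by testing the equation with $\xi\cdot\nabla u_\eps$. Such tests are a known way to bound multipliers, see~\cite[Proposition~4.3]{LS}. Here we use one to bound their difference.

\subsection{Notation}
Integrals without a domain are over $\R^d$ at a fixed time, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. We write $(\nabla Y)_{ij}=\p_jY_i$. We denote by $\chi(\cdot,t)$ the indicator function of $\Omega(t)$, by $\nu$ the outer unit normal, and by $s(\cdot,t)$ the signed distance to $\Sigma(t)$, negative in $\Omega(t)$. We set
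\[
\rho\coloneqq\min\{|s|,1\}.
\]
Throughout, $0<\eps\le1$. Constants depend only on $d$, $T$, $\Sigma$ and the constant in the $O(\eps^2)$ of Definition~\ref{def:prepared}.

\section{Main results}

Let $W\in C^2(\R;[0,\infty))$ have its wells at $0$ and $1$, with $\int_0^1\sqrt{2W}\dL z=1$. As in~\cite{KL}, a solution of~\eqref{eq:AC} is a classical solution of finite energy, obeying~\eqref{eq:laws}. The estimate~\eqref{eq:main} below is~\cite[Theorem~1]{KL}, and~\eqref{eq:mainlambda} is a by-product of our proof.

\begin{theorem}\label{thm:main}
Let $(\Sigma(t))_{t\in[0,T]}$ be a smooth solution of~\eqref{eq:flow} (Definition~\ref{def:smooth}), and let $u_\eps$ solve~\eqref{eq:AC} with well-prepared initial data (Definition~\ref{def:prepared}). Then
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\int|\psi_\eps(x,t)-\chi_{\Omega(t)}(x)|\dL x\le C\eps .
\end{equation}
Moreover, for all sufficiently small $\eps$,
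\begin{equation}\label{eq:mainlambda}
\int_0^T|\eps\lambda_\eps-\lambda|^2\dL t\le C\eps^2 .
\end{equation}
\end{theorem}

\begin{definition}\label{def:smooth}
A solution $\Sigma(t)=\p\Omega(t)$ of~\eqref{eq:flow} with bounded $\Omega(t)$ is \emph{smooth} if, for some $\alpha\in(0,1)$ and uniformly in $t\in[0,T]$, the surface $\Sigma(t)$ is of class $C^{3,\alpha}$ and $V(\cdot,t)$ is of class $C^{1,\alpha}$.
\end{definition}

We use the following standard facts about the distance function, see~\cite{Ambrosio} and~\cite[Section~14.6]{GT}. There is $\delta\in(0,\frac12)$ such that, on $\{|s|<2\delta\}$, the function $s$ is $C^3$ in space, $|\nabla s|=1$, and $\p_ts(x,t)=-V(x-s\nabla s,t)$. The derivatives $\nabla^2s$, $\nabla^3s$, $\p_ts$ and $\nabla\p_ts$ are bounded there. On $\Sigma(t)$ one has $\nabla s=\nu$ and $\Delta s=H$.

Fix $\zeta\in C_c^\infty(-\delta,\delta)$ with $0\le\zeta(r)\le1-r^2$ for $|r|<\delta$ and $\zeta(r)=1-r^2$ for $|r|\le\delta/2$. Fix also $\eta\in C_c^\infty(-2\delta,2\delta)$ with $\eta=1$ on $[-\delta,\delta]$. Our calibration and its material derivative are
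\[
\xi\coloneqq\zeta(s)\nabla s,\qquad B\coloneqq-\eta(s)\,\p_ts\,\nabla s,\qquad D\coloneqq\p_t+B\cdot\nabla .
\]

\begin{proposition}\label{prop:cal}
The fields $\xi$ and $B$ have compact support, $\xi$ is Lipschitz in $(x,t)$, and $B$ and $\nabla\cdot\xi$ are bounded and Lipschitz in $x$, uniformly in $t$. On $\Sigma(t)$ we have $\xi=\nu$ and $B=V\nu$. Furthermore,
\begin{gather}
\rho^2\le1-|\xi|^2\le C\rho^2,\qquad|(\nabla\xi)\xi|\le C\rho,\label{eq:short}\\
D\xi=-(\nabla B)^\tr\xi,\qquad\xi\cdot(\nabla B)\xi=0,\label{eq:transport}\\
|B\cdot\xi+\nabla\cdot\xi-\lambda|\le C\rho.\label{eq:motion}
\end{gather}
\end{proposition}

The relative energy of~\cite{FLS} and the $L^1$-error are
\[
\E_\eps(t)\coloneqq E_\eps(t)+\int\xi\cdot\nabla\psi_\eps\dL x,\qquad
\N_\eps(t)\coloneqq\int|\psi_\eps-\chi|\dL x .
\]
Young's inequality gives $\int|\nabla\psi_\eps|\dL x\le E_\eps$, so $\E_\eps\ge0$. By the divergence theorem, $\int\chi\,\nabla\cdot\xi\dL x=\Hd(\Sigma(t))$, and hence
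\begin{equation}\label{eq:area}
E_\eps-\E_\eps=-\int\xi\cdot\nabla\psi_\eps\dL x=\int\psi_\eps\,\nabla\cdot\xi\dL x=\Hd(\Sigma(t))+O(\N_\eps).
\end{equation}

\begin{definition}\label{def:prepared}
The initial data are \emph{well-prepared} if
\[
\E_\eps(0)+\F_\eps(0)=O(\eps^2),\qquad\text{where }\F_\eps\coloneqq\int|\psi_\eps-\chi|\,\rho\dL x .
\]
\end{definition}

This is the condition of~\cite{KL}, whose weight is comparable to $\rho$. It does not depend on the choice of $\xi$, see Remark~\ref{rem:xi}. The additional requirement $\int\psi_\eps(x,0)\dL x=|\Omega(0)|$ made there will not be needed. The weighted error $\F_\eps$ serves only to obtain the following bound at time zero.

\begin{lemma}\label{lem:initial}
Well-prepared initial data satisfy $\N_\eps(0)\le C\eps$.
\end{lemma}

The core of the proof is a differential inequality for
\[
\G_\eps\coloneqq\E_\eps+\N_\eps^2 .
\]

\begin{proposition}\label{prop:gronwall}
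Let $u_\eps$ solve~\eqref{eq:AC} with $\N_\eps(0)<\infty$. Then $\G_\eps$ is absolutely continuous. There are constants $\kappa>0$ and $C<\infty$ such that, for almost every $t$ with $\G_\eps(t)\le\kappa$,
\begin{align}
\ddt\G_\eps+\frac\eps2\|Du_\eps\|^2&\le C\G_\eps,\label{eq:gronwall}\\
|\eps\lambda_\eps-\lambda|^2&\le C\big(\eps\|Du_\eps\|^2+\E_\eps\big).\label{eq:multiplier}
\end{align}
\end{proposition}

The two propositions and the lemma are proved in Sections~\ref{sec:cal} and~\ref{sec:rel}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:initial}, $\G_\eps(0)\le C\eps^2$. Choose $\eps_0>0$ such that $e^{CT}\G_\eps(0)<\kappa$ for $\eps\le\eps_0$, with $C$ from~\eqref{eq:gronwall}. For such $\eps$, Gronwall's lemma gives $\G_\eps(t)\le e^{CT}\G_\eps(0)<\kappa$ up to the first time at which $\G_\eps$ reaches $\kappa$. So there is no such time, and $\G_\eps\le C\eps^2$ on $[0,T]$. This gives~\eqref{eq:main}. Integrating~\eqref{eq:gronwall} and then~\eqref{eq:multiplier} gives~\eqref{eq:mainlambda}.

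For $\eps_0<\eps\le1$, it suffices to bound $\N_\eps$ by a constant. The Cauchy--Schwarz inequality and~\eqref{eq:laws} yield
\begin{equation}\label{eq:W11}
\int_0^T\!\!\int|\p_t\psi_\eps|\dL x\dL t\le\sqrt{2T}\,E_\eps(0).
\end{equation}
Thus $\N_\eps(t)\le\N_\eps(0)+2|\Omega(0)|+\sqrt{2T}E_\eps(0)$, which is bounded by~\eqref{eq:area}.
\end{proof}

\section{The calibration: Proof of Proposition~\ref{prop:cal}}\label{sec:cal}

\begin{proof}[Proof of Proposition~\ref{prop:cal}]
The regularity and the values on $\Sigma(t)$ follow from the listed properties of $s$ and from $\nabla\cdot\xi=\zeta'(s)+\zeta(s)\Delta s$. Since $|\xi|=\zeta(s)$, $(\nabla\xi)\xi=\zeta(s)\zeta'(s)\nabla s$ and $\zeta'(0)=0$, we have~\eqref{eq:short}. The function $B\cdot\xi+\nabla\cdot\xi-\lambda$ is bounded and Lipschitz in $x$, and on $\Sigma(t)$ it equals $V+H-\lambda=0$. This gives~\eqref{eq:motion}.

On $\{|s|<\delta\}$ we have $Ds=0$ by the definition of $B$. Taking the gradient gives $D\nabla s=-(\nabla B)^\tr\nabla s$. Since $D\zeta(s)=0$, multiplying by $\zeta(s)$ gives the first identity in~\eqref{eq:transport}. The second follows from it, because $-\xi\cdot(\nabla B)\xi=\xi\cdot D\xi=\frac12D\zeta(s)^2=0$.
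\end{proof}

\section{The Gronwall inequality: Proof of Proposition~\ref{prop:gronwall}}\label{sec:rel}

We drop the index $\eps$, except on $\lambda_\eps$, and abbreviate
\[
q\coloneqq\sqrt\eps\,\nabla u,\qquad g\coloneqq\sqrt{2W(u)/\eps},\qquad p\coloneqq q+g\xi,\qquad m\coloneqq\sqrt\eps\,Du .
\]
Then $\nabla\psi=gq$, $D\psi=gm$ and $2E=\|q\|^2+\|g\|^2$. The density of $\E$ is
\begin{equation}\label{eq:square}
h\coloneqq\frac\eps2|\nabla u|^2+\frac1\eps W(u)+\xi\cdot\nabla\psi=\frac12|p|^2+\frac12(1-|\xi|^2)g^2\ge0 .
\end{equation}
By~\eqref{eq:short}, this gives the only coercivity property we need:
\begin{equation}\label{eq:coercive}
\|p\|^2+\|\rho g\|^2\le2\E .
\end{equation}

The first variation of $\E$ with respect to $u$, divided by $\sqrt\eps$, is
\[
A\coloneqq-\sqrt\eps\,\Delta u+\eps^{-3/2}W'(u)-g\,\nabla\cdot\xi .
\]
Equation~\eqref{eq:AC} reads $A=-\sqrt\eps\,\p_tu+(\eps\lambda_\eps-\nabla\cdot\xi)g$. Inserting $\sqrt\eps\,\p_tu=m-B\cdot(p-g\xi)$, we get
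\begin{equation}\label{eq:A}
A=-m+R+(\eps\lambda_\eps-\lambda)g,\qquad R\coloneqq B\cdot p-(B\cdot\xi+\nabla\cdot\xi-\lambda)g .
\end{equation}
By~\eqref{eq:motion} and~\eqref{eq:coercive},
\begin{equation}\label{eq:R}
\|R\|\le C\sqrt\E .
\end{equation}

Finally we compute the inner variation of $\E$. As $W$ is nonnegative and $C^2$, the function $\sqrt{2W}$ is locally Lipschitz, and hence so is $\nabla\psi$ in space. The product rule, applied to $q_jp=\eps\,\p_ju\,\nabla u+\p_j\psi\,\xi$, shows that
\[
Aq_j+\nabla\cdot(q_jp)
=\eps\nabla u\cdot\nabla\p_ju+\frac1\eps W'(u)\p_ju+\xi\cdot\nabla\p_j\psi
=\p_jh-\p_j\xi\cdot\nabla\psi .
\]
Multiply by $Y_j$, where $Y$ is a compactly supported Lipschitz vector field, sum over $j$ and integrate by parts. The result is
\begin{equation}\label{eq:inner}
\int A\,Y\cdot q+\nabla\psi\cdot(\nabla\xi)Y\dL x=\int q\cdot(\nabla Y)p-h\,\nabla\cdot Y\dL x .
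\end{equation}
We will use this once with $Y=B$ and once with $Y=\xi$.

\begin{proof}[Proof of Proposition~\ref{prop:gronwall}]
By~\eqref{eq:W11} and $\int|\nabla\psi|\dL x\le E(0)$, we have $\psi\in W^{1,1}(\R^d\times(0,T))$. Together with~\eqref{eq:laws}, this shows that $\E$ and $\N$ are absolutely continuous, and it justifies the differentiations in Steps~1 and~2.

\smallskip
\emph{Step 1: The relative energy.}
By the equation and~\eqref{eq:laws},
\[
\int A\sqrt\eps\,\p_tu\dL x=\ddt E-\int(\nabla\cdot\xi)\,\p_t\psi\dL x=\ddt\E-\int\nabla\psi\cdot\p_t\xi\dL x .
\]
Adding~\eqref{eq:inner} with $Y=B$ gives
\[
\ddt\E=\int Am+h\,\nabla\cdot B-q\cdot(\nabla B)p+\nabla\psi\cdot D\xi\dL x .
\]
By the two identities in~\eqref{eq:transport}, $\nabla\psi\cdot D\xi=-g\xi\cdot(\nabla B)q=-g\xi\cdot(\nabla B)p$. Therefore
\begin{equation}\label{eq:identity}
\ddt\E=\int Am+h\,\nabla\cdot B-p\cdot(\nabla B)p\dL x .
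\end{equation}
The last two terms contribute at most $C\E$. In the first we insert~\eqref{eq:A}. Since $\int\p_t\psi\dL x=0$ and $\int\chi\,\nabla\cdot B\dL x=\int_{\Sigma(t)}V\dL\Hd=0$, we have
\[
\int gm\dL x=\int B\cdot\nabla\psi\dL x=-\int(\psi-\chi)\,\nabla\cdot B\dL x=O(\N).
\]
With~\eqref{eq:R} we conclude that
\begin{equation}\label{eq:step1}
\ddt\E\le-\|m\|^2+C\sqrt\E\,\|m\|+C|\eps\lambda_\eps-\lambda|\,\N+C\E .
\end{equation}

\smallskip
\emph{Step 2: The $L^1$-error.}
Since $Ds=0$ near $\Sigma(t)$, the flow of $B$ carries $\Omega(0)$ onto $\Omega(t)$. Thus $\chi$ is constant along its trajectories, while $D\psi=gm$. Changing variables by this flow (Reynolds' transport theorem) gives
\begin{equation}\label{eq:step2}
\ddt\N=\int\sign(\psi-\chi)\,gm+|\psi-\chi|\,\nabla\cdot B\dL x\le\|g\|\|m\|+C\N .
\end{equation}

\smallskip
\emph{Step 3: The multipliers.}
The area of $\Sigma(t)$ is bounded above and away from zero. By~\eqref{eq:area} we can therefore fix $\kappa\in(0,1]$ such that $\G\le\kappa$ implies
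\begin{equation}\label{eq:nondeg}
\Big|\int\xi\cdot\nabla\psi\dL x\Big|\ge\frac1C\qquad\text{and}\qquad\|q\|^2+\|g\|^2=2E\le C .
\end{equation}
Assume $\G\le\kappa$ from now on. By~\eqref{eq:inner} with $Y=\xi$, and then by~\eqref{eq:short}, \eqref{eq:coercive} and~\eqref{eq:nondeg},
\[
\Big|\int A\,\xi\cdot q\dL x\Big|
=\Big|\int q\cdot\big((\nabla\xi)p-g(\nabla\xi)\xi\big)-h\,\nabla\cdot\xi\dL x\Big|\le C\sqrt\E .
\]
On the other hand, testing~\eqref{eq:A} with $\xi\cdot q$ gives
\[
(\eps\lambda_\eps-\lambda)\int\xi\cdot\nabla\psi\dL x=\int(A+m-R)\,\xi\cdot q\dL x .
\]
Hence, by~\eqref{eq:R} and~\eqref{eq:nondeg},
\begin{equation}\label{eq:step3}
|\eps\lambda_\eps-\lambda|\le C\big(\|m\|+\sqrt\E\big),
\end{equation}
which is~\eqref{eq:multiplier}.

\smallskip
\emph{Step 4: Conclusion.}
Add $2\N$ times~\eqref{eq:step2} to~\eqref{eq:step1}, and use~\eqref{eq:nondeg} and~\eqref{eq:step3}:
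\[
\ddt\G\le-\|m\|^2+C\sqrt\G\,\|m\|+C\G\le-\frac12\|m\|^2+C\G .\qedhere
\]
\end{proof}

It remains to check the initial data.

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
We work at $t=0$ and put $w\coloneqq|\psi-\chi|$. For $0<r\le\delta/2$ we have
\[
\N\le\int_{\{|s|<r\}}w\dL x+\frac\F r<\infty .
\]
In the usual case $0\le u\le1$, the first term is at most $Cr$, and $r=\delta\eps/2$ finishes the proof.

In general, let $\tau\coloneqq\max\{-r,\min\{s,r\}\}$. The field $\tau\xi$ vanishes on $\Sigma(0)$ and satisfies $\nabla\cdot(\tau\xi)\ge\frac12\mathbf 1_{\{|s|<r\}}-Cr$. Off $\Sigma(0)$ we have $|\nabla w|\le|\nabla\psi|$. Integrating by parts on both sides of $\Sigma(0)$ and using~\eqref{eq:area}, we find
\[
\frac12\int_{\{|s|<r\}}w\dL x\le rE+Cr\N\le Cr(1+\N).
\]
Thus $\N\le Cr(1+\N)+C\eps^2/r$. Take $r=c\eps$, with $c$ small enough to absorb the term $Cr\N$.
\end{proof}

\begin{remark}\label{rem:xi}
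In~\cite{KL}, the relative energy may be formed with any Lipschitz field $\tilde\xi$ such that $\tilde\xi=\nu$ on $\Sigma(t)$ and $|\tilde\xi|\le(1-cs^2)_+$. For such a field, $|\xi-\tilde\xi|\le C\rho$ and $\rho^2\le C(1-|\tilde\xi|^2)$. Let $\tilde p$ and $\tilde h$ be formed with $\tilde\xi$. Then~\eqref{eq:square} and~\eqref{eq:short} give $h\le|\tilde p|^2+C\rho^2g^2\le C\tilde h$. So data that are well-prepared with respect to $\tilde\xi$ also satisfy Definition~\ref{def:prepared}.
\end{remark}

\end{document}
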